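\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\SOr}{\mathit{SO}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
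\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A proportionality principle for spectra and torsion]
{Stable orbital integrals and a proportionality principle for spectra
and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F72, 11F75, 22E30, 58J52}
\keywords{Selberg trace formula, orbital integrals, inner forms,
analytic torsion, cohomology of arithmetic groups}

\begin{abstract}
We extend Hirzebruch's proportionality principle from characteristic
numbers to spectra. Consider the compact arithmetic quotients attached
to the inner forms of a simply connected semisimple group, and the part
of their spectrum that is new at a nonempty finite set of primes. We
show that the Hecke equivariant linear relations between the spectra of
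invariant operators on these quotients are exactly the relations that
hold on the compact dual symmetric spaces. We deduce a numerical
Jacquet--Langlands correspondence for analytic torsion and for torsion
in cohomology, between manifolds whose dimensions may differ. We also
prove that holomorphic torsion depends linearly on the Hodge
cocharacter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Bismut \cite{B11} and Bismut--Shen \cite{BS22} evaluated the semisimple
orbital integrals of the kernels built from the Casimir and from the
center of the enveloping algebra. Their formula concerns one real group
at a time. In arithmetic, a principal use of orbital integrals is to
compare the trace formulas of different groups. In this paper we solve
the comparison problem for these kernels when the groups are inner
forms of each other. The answer can be read on the compact dual
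symmetric spaces, and it gives exact identities between analytic
torsions.

We now explain our results. Let $F$ be a number field, and let $\bG$ be
a simply connected semisimple group which is anisotropic over $F$. Put
$G=\bG(F\otimes\R)$ and $G_{\C}=\bG(F\otimes\C)$. Let $K\subset G$ be a
maximal compact subgroup, let $X=G/K$, and let $\check X$ be the
compact dual of $X$. If $\bG$ is replaced by an inner form, then
$G_{\C}$ and the center $Z(\g_{\C})$ of the enveloping algebra do not
change. The group $K$ and the dimension of $X$ usually do.

Let $E$ be a finite-dimensional representation of $K$, and let $P$ be
an invariant differential operator on the associated vector bundle. If
$V$ is an irreducible holomorphic representation of $G_{\C}$, put
\begin{equation}\label{eq:i1}
\chi_{E,P}(V)=\Tr\bigl[P\vert_{(V\otimes E)^{K}}\bigr].
\end{equation}
These numbers describe the equivariant trace of $P$ on $\check X$.

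Fix a nonempty finite set $S$ of finite places, and a small enough
level away from $S$. Each face $\sigma$ of a chamber in the building of
$\prod_{v\in S}\bG(F_{v})$ gives a parahoric level at $S$, and so a
compact locally symmetric manifold $M_{\sigma}$. The \emph{new part} of
an additive invariant is the sum of its values on the $M_{\sigma}$,
with the signs $(-1)^{\dim\sigma}$. For $\mathrm{SL}_{2}$, this is the
usual passage to newforms, up to sign. If $\bG$ is anisotropic at the
places in $S$, there is only one manifold. Given a character $\omega$
of $Z(\g_{\C})$ and a Hecke operator $h$ away from $S$, let
$\Tr^{\new}_{\omega}[Ph]$ be the new part of the trace of $Ph$ on the
$\omega$-eigenspace.

Let $\bG_{i}$ be a finite family of anisotropic inner twists of the
same group, which agree at the finite places outside $S$. Take a pair
$(E_{i},P_{i})$ for each of them. The following is our main result. It
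appears again below as Theorem \ref{thm:main}.

\begin{theorem}\label{thm:i1}
The following two conditions are equivalent:
\begin{enumerate}
\item For every $V$, we have $\sum_{i}\chi_{E_{i},P_{i}}(V)=0$.
\item For every $\omega$ and $h$, we have
$\sum_{i}\Tr^{\new}_{\omega}[P_{i}h]=0$.
\end{enumerate}
\end{theorem}

Hirzebruch's principle \cite{Hi58} says that the characteristic numbers
of a compact quotient of $X$ are proportional to those of $\check X$.
It says nothing about individual eigenvalues. By Theorem \ref{thm:i1},
the \emph{relations} between spectra are nevertheless the same on both
sides. There are many such relations. We show in Theorem
\ref{thm:exist} that every $E$ is matched by a rational combination of
bundles for the quasi-split real form.

Since Theorem \ref{thm:i1} holds eigenvalue by eigenvalue, it applies
to nonlocal invariants. Let $\delta$ be the difference of the complex
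ranks of $G$ and $K$, and let $w(G)$ be the order of the Weyl group of
$K$. Let $W$ be a representation of $G_{\C}$, and let
$\log\cT^{\new}(\bG,W)$ be the new part of the logarithm of the
Ray--Singer torsion of the associated flat bundle. The next statement
summarizes Theorems \ref{thm:RS} and \ref{thm:coh}.

\begin{theorem}\label{thm:i2}
Let $\bG,\bG'$ be two inner twists as above, with $\delta=1$. Then
\begin{equation}\label{eq:i2}
\cT^{\new}(\bG,W)^{w(G)}=\cT^{\new}(\bG',W)^{w(G')}.
\end{equation}
If $W$ is defined over $\Q$ and acyclic for both groups, and if
$\cL,\cL'$ are associated local systems of lattices, then
\begin{equation}\label{eq:i3}
\prod_{\sigma,j}\bigl|H^{j}(M_{\sigma},\cL)\bigr|
^{(-1)^{\dim\sigma+j}w(G)}
=\prod_{\sigma',j}\bigl|H^{j}(M'_{\sigma'},\cL')\bigr|
^{(-1)^{\dim\sigma'+j}w(G')}.
\end{equation}
\end{theorem}

For instance, the new torsion of a quotient of
$\mathrm{Spin}(2a+1,2b+1)$ is the $\binom{a+b}{a}$-th power of the new
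torsion of a hyperbolic manifold of dimension $2a+2b+1$. Division
algebras of degree $4$ give closed $9$-manifolds whose torsion is
exactly the square of the torsion of a closed hyperbolic $5$-manifold.
For self-dual $W$, Theorem \ref{thm:equiv} refines \eqref{eq:i3} to an
identity of mod $p$ representations of finite congruence groups.

In the Hermitian case, a real form together with its complex structure
is determined by a cocharacter $\xi$ of the adjoint group. Given a
regular dominant weight $\lambda$, each $\xi$ carries a holomorphic
vector bundle with parameter $\lambda$. Let $l(\xi)$ be the number of
positive roots which are negative on $\xi$. We prove the following in
Theorem \ref{thm:hol}.

\begin{theorem}\label{thm:i3}
Assume that the real form $G_{i}$ is defined by $\xi_{i}$. If
$\sum_{i}c_{i}\xi_{i}=0$, then the holomorphic torsions satisfy
\begin{equation}\label{eq:i4}
\sum_{i}c_{i}(-1)^{l(\xi_{i})}
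\log\cT^{\new}_{\hol}(\bG_{i},\xi_{i},\lambda)=0.
\end{equation}
\end{theorem}

Thus the holomorphic torsion for $\mathrm{SU}(r,n-r)$ is a product of
$r$ torsions of ball quotients, with exponents $\pm1$. This has the
same shape as the factorization of Petersson periods predicted by
Shimura and Harris, for which we refer to \cite{IP21}.

The idea of a Jacquet--Langlands correspondence for torsion is due to
Calegari and Venkatesh \cite{CV19}. They compared hyperbolic
$3$-manifolds attached to forms of $\mathrm{PGL}_{2}$, including
noncompact ones, by combining the classical correspondence with the
Cheeger--M\"uller theorem. We pass from \eqref{eq:i2} to \eqref{eq:i3}
by their method. Lipnowski \cite{Li15} studied the analogous question
for cyclic base change. Freixas i Montplet and Sankaran \cite{FS18}
compared the holomorphic torsions of quaternionic Shimura surfaces and
curves. For forms of $\mathrm{GL}_{n}$, a full spectral correspondence
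is known \cite{BR10}. Our proofs need no such correspondence, and apply
to all types. To our knowledge, no identity like \eqref{eq:i3} was
known between manifolds of different dimensions. When $\delta=0$, the
analogue of Theorem \ref{thm:i2} for Euler characteristics goes back to
Harder \cite{H71}, Serre \cite{Se71}, and Kottwitz \cite{Ko88}. Stable
orbital integrals of index classes are studied in \cite{HW19,DC26}.

The proof of Theorem \ref{thm:i1} has a local part and a global part.
The local part starts from an elementary remark. The stable orbital
integrals of a kernel are the density of a measure on the space of
characteristic polynomials, and the moments of this measure are the
traces of the kernel in the finite-dimensional representations. For the
kernels of \cite{BS22} with finite propagation, the measure has compact
support, and its moments are given by \eqref{eq:i1}. So the orbital
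integrals can be compared without being evaluated. The global part is
the comparison used by Kottwitz \cite{Ko88} for Tamagawa numbers, in
which an Euler--Poincar\'e function removes the endoscopic terms. We
rely on his results and on those of Shelstad \cite{Sh79,Sh83}, and we
state them where they are used.

We do not treat isotropic groups, or the case where $S$ is empty. Also,
as in \cite{CV19}, we do not match the Hecke eigenvalues of individual
torsion classes.

The paper is arranged in the following way. In Section \ref{sec:inv},
we attach test measures to invariant operators.

In Section \ref{sec:stable}, we compare their stable orbital integrals,
and we construct matching bundles on the quasi-split form.

In Section \ref{sec:trace}, we define the new traces, and we write the
trace formula in stable form.

In Section \ref{sec:main}, we prove Theorem \ref{thm:i1}.

In Section \ref{sec:RS}, we apply it to the de Rham complex and to
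integral cohomology.

Lastly, in Section \ref{sec:hol}, we apply it to the Dolbeault complex.

\section{Invariant operators and the compact dual}\label{sec:inv}

This section introduces the kernels that we compare. Subsection
\ref{sub:forms} fixes the notation for real forms. In Subsection
\ref{sub:pairs}, we define the numbers $\chi_{E,P}$. In Subsection
\ref{sub:test}, we realize them as traces of compactly supported
measures.

\subsection{Real forms}\label{sub:forms}

Let $G_{\C}$ be a simply connected complex semisimple group, with Lie
algebra $\g_{\C}$ and Killing form $B$. Let $G_{0}\subset G_{\C}$ be a
quasi-split real form. A real form $G\subset G_{\C}$ is an \emph{inner
form} of $G_{0}$ if the two complex conjugations differ by an inner
automorphism of $G_{\C}$. Since $G_{\C}$ is simply connected, $G$ is
connected.

Let $\theta$ be a Cartan involution of $G$, let $K$ be its fixed group,
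and let $\g=\p\oplus\kk$ be the Cartan decomposition. We equip $X=G/K$
with the metric induced by $B$. Let $U\subset G_{\C}$ be the compact
form with Lie algebra $i\p\oplus\kk$, and put $\check X=U/K$.

Let $Z(\g_{\C})$ be the center of the enveloping algebra $U(\g_{\C})$.
We use the sign convention of \cite{BS22} for the Casimir, so that
$C^{\g}=-\sum e_{j}^{*}e_{j}$ for bases $e_{j},e_{j}^{*}$ which are
dual with respect to $B$. The algebra $Z(\g_{\C})$ and its element
$C^{\g}$ are shared by all the real forms.

Throughout, $V$ denotes an irreducible holomorphic representation of
$G_{\C}$, and $\chi_{V}$ is its character. It restricts to an
irreducible representation of every real form.

\subsection{Invariant pairs}\label{sub:pairs}

\begin{definition}\label{def:pair}
An \emph{invariant pair} $(E,P)$ for $G$ consists of a
finite-dimensional unitary representation $\rho^{E}$ of $K$ on $E$, and
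of an element $P\in\bigl(U(\g_{\C})\otimes\End(E)\bigr)^{K}$.
\end{definition}

Put $\cE=G\times_{K}E$. Its sections are the functions $s:G\to E$ such
that $s(gk)=\rho^{E}(k)^{-1}s(g)$. The operator $P$ and the elements of
$Z(\g_{\C})$ act on these sections, and commute with $G$. The action
$C^{\g,X}$ of the Casimir differs from the nonnegative Bochner
Laplacian by a parallel self-adjoint endomorphism.

Let $\pi$ be an irreducible representation of $G$ on $V_{\pi}$, which
is either unitary or finite-dimensional. Let
$\omega_{\pi}:Z(\g_{\C})\to\C$ be its infinitesimal character. The
space $(V_{\pi}\otimes E)^{K}$ is finite-dimensional and consists of
smooth vectors. Put
\begin{equation}\label{eq:chi}
\chi_{E,P}(\pi)=\Tr\bigl[P\vert_{(V_{\pi}\otimes E)^{K}}\bigr].
\end{equation}
If $P=1$, we write $\chi_{E}$. It extends linearly to virtual
representations, both of $K$ and of $G$.

By the Peter--Weyl theorem,
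\begin{equation}
L^{2}\bigl(\check X,U\times_{K}E\bigr)
=\widehat{\bigoplus_{V}}\;V^{*}\otimes(V\otimes E)^{K}.
\end{equation}
So the numbers $\chi_{E,P}(V)$ are the coefficients of the
$U$-equivariant trace of $P$ on $\check X$.

\subsection{Smooth kernels and test measures}\label{sub:test}

A \emph{test measure} on $G$ is a measure $f=\varphi\,dg$, with
$\varphi\in C_{c}^{\infty}(G)$. The operator $\pi(f)$ does not involve
the choice of a Haar measure.

Take $A\in\R$, and let $\mu$ be an even function on $\R$ whose Fourier
transform $\widehat\mu$ lies in $C_{c}^{\infty}(\R)$. For $z\in\C$, put
\begin{equation}\label{eq:phi}
\phi(z)=\mu\bigl(\sqrt{z+A}\bigr)
=\int_{\R}\widehat\mu(t)\cos\bigl(2\pi t\sqrt{z+A}\bigr)dt.
\end{equation}

\begin{proposition}\label{prop:test}
Given $(E,P)$, $\phi$, and $L\in Z(\g_{\C})$, there is a left and right
$K$-finite test measure $f$ on $G$ such that, for every $\pi$ as above,
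\begin{equation}\label{eq:test}
\Tr\,\pi(f)=\omega_{\pi}(L)\,
\phi\bigl(\omega_{\pi}(C^{\g})\bigr)\,\chi_{E,P}(\pi).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:phi} and by finite propagation speed, $\phi(C^{\g,X})$ has
a smooth kernel which is supported at a bounded distance from the
diagonal \cite[Subsection 2.5]{BS22}. It therefore acts on all smooth
sections of $\cE$. Suppose that $C^{\g,X}s=cs$, with $c\in\C$. Then
$\cos(t\sqrt{c+A})s$ solves the wave equation for $C^{\g,X}+A$ with
initial data $(s,0)$. Uniqueness for the wave equation requires no
growth condition, and so
\begin{equation}\label{eq:eigen}
\phi(C^{\g,X})s=\phi(c)s.
\end{equation}

The operator $Q=PL\phi(C^{\g,X})$ commutes with $G$. Hence there is
$q\in C_{c}^{\infty}(G,\End(E))$ such that
\begin{equation}\label{eq:q}
Qs(g)=\int_{G}q(g')s(gg')dg',\qquad
q(kgk')=\rho^{E}(k)q(g)\rho^{E}(k').
\end{equation}
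Put $f=\Tr^{E}[q]\,dg$. Then $\Tr\,\pi(f)$ is the trace of
$\pi(q)=\int_{G}\pi(g)\otimes q(g)dg$ on $V_{\pi}\otimes E$. By
\eqref{eq:q}, $\pi(q)$ is unchanged when it is composed on either side
with the action of $K$. Its trace can therefore be computed on
$(V_{\pi}\otimes E)^{K}$.

If $u\in(V_{\pi}\otimes E)^{K}$ and $v^{*}\in V_{\pi}^{*}$, then
$s_{u}(g)=\langle v^{*},\pi(g)u\rangle$ is a smooth section of $\cE$.
We have $Qs_{u}=s_{\pi(q)u}$ and $Ps_{u}=s_{Pu}$, and $Z(\g_{\C})$ acts
on $s_{u}$ by $\omega_{\pi}$. Since $v^{*}$ is arbitrary,
\eqref{eq:eigen} gives
$\pi(q)u=\omega_{\pi}(L)\phi(\omega_{\pi}(C^{\g}))Pu$. This proves
\eqref{eq:test}.
\end{proof}

When $P=1$, the operators $Q$ are among those considered in
\cite{BS22}. What matters here is that the same formula \eqref{eq:test}
holds for unitary and for finite-dimensional representations.

\section{Stable orbital integrals and finite-dimensional
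representations}\label{sec:stable}

Here we solve the local comparison problem. Subsection \ref{sub:SO}
contains the definition of stable orbital integrals and the results of
Shelstad that we need. In Subsection \ref{sub:mom}, we show that these
integrals are determined by finite-dimensional traces. In Subsection
\ref{sub:qs}, we match every bundle with a virtual bundle for $G_{0}$.

\subsection{Stable orbital integrals}\label{sub:SO}

Let $F_{v}$ be a local field of characteristic $0$. Let $\bG_{0}$ be a
quasi-split simply connected semisimple group over $F_{v}$, and let
$\bG$ be an inner twist of $\bG_{0}$. Let $\bc$ be the spectrum of the
algebra of regular class functions on $\bG_{0}$. The twisting gives a
map $c:\bG\to\bc$, which is defined over $F_{v}$. Every point of
$\bc(F_{v})$ is the image of a semisimple element of $\bG_{0}(F_{v})$
\cite{Ko82}.

We say that $\gamma\in\bG(F_{v})$ \emph{corresponds} to
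$\gamma_{0}\in\bG_{0}(F_{v})$ if both are semisimple and
$c(\gamma)=c(\gamma_{0})$. Their centralizers $I_{\gamma}$ and
$I_{\gamma_{0}}$ are then connected, and are inner twists of each
other. So a Haar measure $di$ on $I_{\gamma_{0}}(F_{v})$ determines one
on $I_{\gamma}(F_{v})$. Let $e(I_{\gamma})=\pm1$ be the sign defined in
\cite{Ko83}. It is equal to $1$ if $\gamma$ is regular.

\begin{definition}
If $f=\varphi\,dg$ is a test measure on $\bG(F_{v})$, put
\begin{equation}\label{eq:SO}
O_{\gamma}(f)=\int_{I_{\gamma}(F_{v})\backslash\bG(F_{v})}
\varphi(g^{-1}\gamma g)\frac{dg}{di},\qquad
\SOr_{\gamma_{0}}(f)=\sum_{\gamma}e(I_{\gamma})O_{\gamma}(f).
\end{equation}
The sum is over the conjugacy classes in $\bG(F_{v})$ that correspond
to $\gamma_{0}$. It is finite, and may be empty.
\end{definition}

For the rest of this section, $F_{v}=\R$, and we use the notation of
Subsection \ref{sub:forms}. We will use the following known result.

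\begin{theorem}\label{thm:shelstad}
Let $f$ be a $K$-finite test measure on $G$. There is a test measure
$f_{0}$ on $G_{0}$ such that, for every regular $\gamma_{0}\in G_{0}$,
\begin{equation}\label{eq:match}
\SOr_{\gamma_{0}}(f)=\SOr_{\gamma_{0}}(f_{0}).
\end{equation}
If two test measures on $G$ and $G_{0}$ satisfy \eqref{eq:match} for
every regular $\gamma_{0}$, they satisfy it for every semisimple
$\gamma_{0}$.
\end{theorem}

The first statement is due to Shelstad \cite{Sh79} for Schwartz
functions. For compact supports, see \cite{CD90,Bo94}. The second
statement rests on Harish-Chandra's limit formula. For it, see
\cite{Sh83}, \cite[Section 3]{Ko88}, and \cite[Section 2.4]{LS90}.

\subsection{The moments of a test measure}\label{sub:mom}

Let $G_{i}$ be a finite family of inner forms of $G_{0}$, and let
$f_{i}$ be a $K_{i}$-finite test measure on $G_{i}$.

\begin{theorem}\label{thm:mom}
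The following conditions are equivalent:
\begin{enumerate}
\item For every $V$, we have $\sum_{i}\Tr\,V(f_{i})=0$.
\item For $\gamma_{0}$ in a dense set of regular elements of $G_{0}$,
we have $\sum_{i}\SOr_{\gamma_{0}}(f_{i})=0$.
\item For every semisimple $\gamma_{0}\in G_{0}$, we have
$\sum_{i}\SOr_{\gamma_{0}}(f_{i})=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the $G_{i}$ map to the same real variety $\bc(\R)$. Put
\begin{equation}
\nu=\sum_{i}c_{*}f_{i}.
\end{equation}
This is a compactly supported measure on $\bc(\R)$. The characters
$\chi_{V}$ form a basis of the complex regular functions on $\bc$, and
\begin{equation}
\int_{\bc(\R)}\chi_{V}\,d\nu=\sum_{i}\Tr\,V(f_{i}).
\end{equation}
On $\bc(\R)$, the regular functions form an algebra which separates
points and is stable under complex conjugation. By the
Stone--Weierstrass theorem, (1) is equivalent to $\nu=0$.

Let $\bc(\R)^{\mathrm{reg}}$ be the complement of the discriminant. Its
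inverse image in $G_{i}$ is the set of regular semisimple elements,
which has full measure. So $\nu$ is carried by
$\bc(\R)^{\mathrm{reg}}$. Let $\gamma_{0}\in G_{0}$ be regular, with
centralizer $H_{0}$. Then $c:H_{0}\to\bc(\R)$ is a local diffeomorphism
at $\gamma_{0}$. By Weyl's integration formula, $\nu$ is given in this
chart by
\begin{equation}\label{eq:dens}
\bigl|\det(1-\Ad(t))\vert_{\g_{0}/\h_{0}}\bigr|
\sum_{i}\SOr_{t}(f_{i})\,dt.
\end{equation}
The density in \eqref{eq:dens} is continuous, and these charts cover
$\bc(\R)^{\mathrm{reg}}$. Thus (2) implies $\nu=0$. Conversely, if
$\nu=0$, then the sum in (2) vanishes for every regular $\gamma_{0}$.

Assume now that $\nu=0$. Choose $f_{i,0}$ as in Theorem
\ref{thm:shelstad}. The measure $\sum_{i}f_{i,0}$ has the same regular
stable orbital integrals as the zero measure on $G_{0}$. Apply the
second part of that theorem to this pair, and to each pair
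$(f_{i},f_{i,0})$. We get (3). Since (3) contains (2), the theorem
follows.
\end{proof}

\subsection{The quasi-split form}\label{sub:qs}

Let $K_{0}$ be a maximal compact subgroup of $G_{0}$. We denote
representation rings by $\Rep$.

\begin{theorem}\label{thm:exist}
If $G$ is an inner form of $G_{0}$ and $E\in\Rep(K)$, there is
$E_{0}\in\Rep(K_{0})\otimes\Q$ such that, for every $V$,
\begin{equation}\label{eq:exist}
\chi_{E}(V)=\chi_{E_{0}}(V).
\end{equation}
\end{theorem}

\begin{proof}
Let $M_{0}A_{0}N_{0}$ be a cuspidal parabolic subgroup of $G_{0}$, let
$\Pi$ be an $L$-packet of discrete series of $M_{0}$, and let
$\zeta\in\mathfrak a_{0,\C}^{*}$. Let $\Theta_{0}(\Pi,\zeta)$ be the
sum of the representations induced from $\tau\otimes e^{\zeta}$, for
$\tau\in\Pi$. If the parabolic subgroup transfers to $G$, let
$\Theta(\Pi,\zeta)$ be the corresponding sum for $G$. Otherwise, put
$\Theta(\Pi,\zeta)=0$. We use four known facts.
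\begin{enumerate}
\item[(a)] The characters of $\Theta_{0}(\Pi,\zeta)$ and of
$e(G)\Theta(\Pi,\zeta)$ agree at corresponding regular elements. This
is proved in \cite{Sh79} for imaginary $\zeta$, and extends to all
$\zeta$ by analyticity.
\item[(b)] Every stable virtual character of $G_{0}$, and in particular
$\chi_{V}$, is a finite linear combination of the
$\Theta_{0}(\Pi,\zeta)$ \cite[Chapter 18]{ABV92}.
\item[(c)] The constituents of $\Theta_{0}(\Pi,0)$ are tempered, with
real infinitesimal character. Nonconjugate pairs $(M_{0},\Pi)$ give
disjoint sets of constituents \cite{L89}.
\item[(d)] Taking the lowest $K_{0}$-type, which has multiplicity $1$,
is a bijection from the irreducible tempered representations with real
infinitesimal character onto the dual of $K_{0}$ \cite{V07}.
\end{enumerate}

By (d) and by triangularity, every finitely supported rational function
on that set of tempered representations is of the form $\chi_{E_{0}}$.
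A given irreducible representation of a maximal compact subgroup occurs
in only finitely many discrete series. By Frobenius reciprocity,
$\chi_{E}(\Theta(\Pi,0))$ therefore vanishes for all but finitely many
classes of pairs $(M_{0},\Pi)$. Using (c), we can choose $E_{0}$ so
that, for every $\Pi$ and for $\zeta=0$,
\begin{equation}\label{eq:E0}
\chi_{E_{0}}\bigl(\Theta_{0}(\Pi,\zeta)\bigr)
=e(G)\chi_{E}\bigl(\Theta(\Pi,\zeta)\bigr).
\end{equation}
The restrictions of these representations to $K_{0}$ and $K$ do not
depend on $\zeta$. Hence \eqref{eq:E0} holds for every $\zeta$.

By (b), we can write
$V\vert_{G_{0}}=\sum_{j}n_{j}\Theta_{0}(\Pi_{j},\zeta_{j})$. The
function $\chi_{V}$ takes the same value at corresponding elements. By
(a), we get $V\vert_{G}=e(G)\sum_{j}n_{j}\Theta(\Pi_{j},\zeta_{j})$ as
characters, and so as virtual representations. Now \eqref{eq:exist}
follows from \eqref{eq:E0}.
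\end{proof}

\section{The trace formula and the Euler--Poincar\'e measures}
\label{sec:trace}

We turn to arithmetic quotients. The families of inner forms are
described in Subsection \ref{sub:fam}, and the new traces in Subsection
\ref{sub:new}. In Subsection \ref{sub:kott}, we state results of
Kottwitz, and we deduce the form of the trace formula that we need.

\subsection{Families of inner forms}\label{sub:fam}

Let $F$ be a number field, with ad\`eles $\A$ and finite ad\`eles
$\A_{f}$. Let $\bG_{0}$ be a quasi-split simply connected semisimple
group over $F$. Let $S$ be a \emph{nonempty} finite set of finite
places, and let $\A_{f}^{S}$ be the finite ad\`eles away from $S$.

\begin{definition}\label{def:fam}
An \emph{$S$-family} is a finite family $\bG_{i}$ of inner twists of
$\bG_{0}$ which are anisotropic over $F$, and which have the same class
in $H^{1}(F_{v},\bG_{0,\mathrm{ad}})$ at every finite place
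$v\notin S$. Repetitions are allowed.
\end{definition}

For such a family, we choose isomorphisms between the twists at the
finite places outside $S$. By Lang's theorem, they can be taken
integral at almost all places. They identify the groups
$\bG_{i}(\A_{f}^{S})$ with a single group $G^{S}$, and they preserve
stable orbital integrals. A \emph{Hecke operator} is a locally constant
compactly supported measure $h$ on $G^{S}$.

Put $G_{\C}=\bG_{0}(F\otimes\C)$ and $G_{0}=\bG_{0}(F\otimes\R)$. The
twistings embed the groups $G_{i}=\bG_{i}(F\otimes\R)$ in $G_{\C}$, up
to conjugation, as inner forms of $G_{0}$. So the previous two sections
apply to them.

\begin{remark}\label{rem:forms}
Since $S$ is nonempty, the map from $H^{1}(F,\bG_{0,\mathrm{ad}})$ to
$\bigoplus_{v\notin S}H^{1}(F_{v},\bG_{0,\mathrm{ad}})$ is onto
\cite[Theorem 1.2 and Proposition 2.6]{Ko86}. So the archimedean inner
forms can be prescribed freely, without any change at the finite places
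outside $S$. The resulting group is anisotropic as soon as it is
compact at one place.
\end{remark}

\subsection{The new traces}\label{sub:new}

Let $\bG$ be a member of an $S$-family. Fix a closed chamber in the
building of $\prod_{v\in S}\bG(F_{v})$. If $\sigma$ is a face of this
chamber, let $J_{\sigma}$ be its stabilizer, and let $e_{\sigma}$ be
the Haar probability measure of $J_{\sigma}$. The Euler--Poincar\'e
test measure is
\begin{equation}\label{eq:EP}
f_{S}=\sum_{\sigma}(-1)^{\dim\sigma}e_{\sigma}.
\end{equation}
It is the tensor product of the analogous measures $f_{v}$, for
$v\in S$.\footnote{If $\bG$ is absolutely almost simple, the only
irreducible unitary representations in which $f_{v}$ has nonzero trace
are the trivial and the Steinberg representations. This theorem of
Casselman, recalled in \cite[Section 2]{Ko88}, explains the word
``new''. We will not need it.}

Let $J\subset G^{S}$ be a compact open subgroup. We always assume that
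$J$ is \emph{small}, in the sense that its projection to some
$\bG(F_{v})$ is torsion free. Then
\begin{equation}\label{eq:M}
M_{\sigma}=\bG(F)\backslash\bigl(X\times\bG(\A_{f})\bigr)/JJ_{\sigma}
\end{equation}
is a finite union of compact oriented manifolds $\Gamma\backslash X$.

Let $(E,P)$ be an invariant pair for $G$, and let $\omega$ be a
character of $Z(\g_{\C})$. The $\omega$-eigenspace
$C^{\infty}(M_{\sigma},\cE)_{\omega}$ is finite-dimensional.

\begin{definition}\label{def:new}
If $h$ is a Hecke operator, choose $J$ such that $h$ is
$J$-biinvariant, and put
\begin{equation}\label{eq:new}
\Tr^{\new}_{\omega}[Ph]=\sum_{\sigma}(-1)^{\dim\sigma}
\Tr\bigl[Ph\vert_{C^{\infty}(M_{\sigma},\cE)_{\omega}}\bigr].
\end{equation}
This number does not depend on $J$.
\end{definition}

Let $\Tr^{\bG}$ denote the trace on $L^{2}(\bG(F)\backslash\bG(\A))$.
This representation is a discrete sum of irreducible ones, with finite
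multiplicities. If $f$ is the measure of Proposition \ref{prop:test},
then \eqref{eq:test} gives
\begin{equation}\label{eq:spec}
\Tr^{\bG}[f\otimes f_{S}\otimes h]=\sum_{\omega}\omega(L)\,
\phi\bigl(\omega(C^{\g})\bigr)\,\Tr^{\new}_{\omega}[Ph].
\end{equation}

\subsection{The stable form of the trace formula}\label{sub:kott}

A semisimple element is \emph{elliptic} over a field if the connected
center of its centralizer is anisotropic over that field. Let
$\gamma_{0}\in\bG_{0}(F)$ be elliptic over $F$, and let $\widehat Z$ be
the center of the Langlands dual group of $I_{\gamma_{0}}$. Put
\begin{equation}
\mathfrak K=\widehat Z^{\,\mathrm{Gal}(\overline F/F)},\qquad
\mathfrak K_{v}=\widehat Z^{\,\mathrm{Gal}(\overline F_{v}/F_{v})}.
\end{equation}
Then $\mathfrak K$ is a finite subgroup of $\mathfrak K_{v}$. If
$\gamma_{0}$ is elliptic at $v$, then $\mathfrak K_{v}$ is also finite.

We choose Haar measures on the $I_{\gamma_{0}}(F_{v})$ whose product is
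the Tamagawa measure, and we use them for every inner twist. The
notation in \eqref{eq:SO} extends to ad\`elic groups.

The next statement collects results of Kottwitz.

\begin{theorem}\label{thm:kott}
Let $\bG$ be an anisotropic inner twist of $\bG_{0}$.
\begin{enumerate}
\item To each conjugacy class $\gamma$ in $\bG(\A)$ which corresponds
to $\gamma_{0}$ at every place is attached a character $\obs(\gamma)$
of $\mathfrak K$. For every test measure $\mathbf f$ on $\bG(\A)$,
\begin{equation}\label{eq:pre}
\Tr^{\bG}[\mathbf f]=\sum_{\gamma_{0}}\sum_{\kappa\in\mathfrak K}
\sum_{\gamma}\langle\obs(\gamma),\kappa\rangle\,
e(I_{\gamma})O_{\gamma}(\mathbf f).
\end{equation}
Here $\gamma_{0}$ runs over the elliptic elements of $\bG_{0}(F)$, one
for each value of $c(\gamma_{0})$.
\item Let $v$ be a finite place at which $\gamma_{0}$ is elliptic. Then
some class in $\bG(F_{v})$ corresponds to $\gamma_{0}$. Once one is
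fixed, these classes are parametrized by the characters of
$\mathfrak K_{v}$. Passing to the class with parameter $x$ multiplies
$\obs(\gamma)$ by $x\vert_{\mathfrak K}$.
\item Let $v\in S$, and let $\gamma_{v}\in\bG(F_{v})$ correspond to
$\gamma_{0}$. If $\gamma_{0}$ is not elliptic at $v$, then
$O_{\gamma_{v}}(f_{v})=0$. Otherwise,
$e(I_{\gamma_{v}})O_{\gamma_{v}}(f_{v})$ is a nonzero number
$m_{v}(\gamma_{0})$, which depends neither on $\gamma_{v}$ nor on
$\bG$.
\end{enumerate}
\end{theorem}

Part (1) is in \cite[Theorem 6.6 and Section 9]{Ko86}. We have used the
Hasse principle, completed in \cite{Che89}, and the fact that the
Tamagawa number of $\bG$ is $1$ \cite{Ko88}. Part (2) follows from
\cite[Theorem 1.2, Sections 6 and 10]{Ko86}, because
$H^{1}(F_{v},\bG)$ is trivial. Part (3) combines \cite[Theorems 1 and
2]{Ko88}. Indeed, the second of these theorems says that an elliptic
orbital integral of $f_{v}$ equals $1$ when the centralizer is equipped
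with Serre's Euler--Poincar\'e measure. The first says that these
measures, multiplied by $e(I_{\gamma_{v}})$, correspond to each other
under inner twisting.

We say that $\gamma_{0}$ is \emph{$S$-elliptic} if it is elliptic at
every $v\in S$. It is then elliptic over $F$, and we put
\begin{equation}
m_{S}(\gamma_{0})=\prod_{v\in S}|\mathfrak K_{v}|\,m_{v}(\gamma_{0})
\neq0.
\end{equation}
The following argument is the one used in \cite[Section 4]{Ko88}.

\begin{proposition}\label{prop:stf}
If $f$ is a test measure on $G$ and $h$ is a Hecke operator, then
\begin{equation}\label{eq:stf}
\Tr^{\bG}[f\otimes f_{S}\otimes h]
=\sum_{\gamma_{0}\ S\text{-}\mathrm{elliptic}}
m_{S}(\gamma_{0})\,\SOr_{\gamma_{0}}(h)\,\SOr_{\gamma_{0}}(f).
\end{equation}
If the supports of $f$ and $h$ stay in fixed compact sets, the nonzero
terms belong to a fixed finite set.
\end{proposition}

\begin{proof}
We start from \eqref{eq:pre}. By (3), only the $S$-elliptic
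$\gamma_{0}$ contribute. Take $v\in S$, and sum over $\gamma_{v}$ while
the other components of $\gamma$ stay fixed. By (2) and (3), this
produces the factor $m_{v}(\gamma_{0})\sum_{x}\langle x,\kappa\rangle$,
where $x$ runs over the characters of $\mathfrak K_{v}$. Since
$\mathfrak K\subset\mathfrak K_{v}$, this factor vanishes if
$\kappa\ne1$. As $S$ is nonempty, only the terms with $\kappa=1$
remain, and they give \eqref{eq:stf}. The last assertion holds because
$\bc(F)$ is discrete and closed in $\bc(\A)$.
\end{proof}

\section{The proportionality principle}\label{sec:main}

We can now prove our main result. This is done in Subsection
\ref{sub:mainth}. In Subsection \ref{sub:arb}, we combine it with
Theorem \ref{thm:exist}.

\subsection{The main theorem}\label{sub:mainth}

\begin{theorem}\label{thm:main}
Let $\bG_{i}$ be an $S$-family, and let $(E_{i},P_{i})$ be an invariant
pair for $G_{i}$. The following conditions are equivalent:
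\begin{enumerate}
\item For every $V$, we have $\sum_{i}\chi_{E_{i},P_{i}}(V)=0$.
\item For every character $\omega$ of $Z(\g_{\C})$ and every Hecke
operator $h$, we have $\sum_{i}\Tr^{\new}_{\omega}[P_{i}h]=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $A$ such that $C^{\g,X_{i}}+A\ge1$ on the sections of $\cE_{i}$
over every compact quotient. Given $L$ and $\mu$, let $f_{i}$ be the
measure attached to $(E_{i},P_{i})$ by Proposition \ref{prop:test}. Put
$a_{\omega}(h)=\sum_{i}\Tr^{\new}_{\omega}[P_{i}h]$. The infinitesimal
character of $V$ does not depend on the real form. By \eqref{eq:test},
\begin{equation}\label{eq:m1}
\sum_{i}\Tr\,V(f_{i})=\omega_{V}(L)\,
\phi\bigl(\omega_{V}(C^{\g})\bigr)\sum_{i}\chi_{E_{i},P_{i}}(V).
\end{equation}
In \eqref{eq:stf}, the factors $m_{S}(\gamma_{0})$ and
$\SOr_{\gamma_{0}}(h)$ do not depend on $i$. By \eqref{eq:spec} and
\eqref{eq:stf},
\begin{equation}\label{eq:m2}
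\sum_{\omega}\omega(L)\phi\bigl(\omega(C^{\g})\bigr)a_{\omega}(h)
=\sum_{\gamma_{0}}m_{S}(\gamma_{0})\SOr_{\gamma_{0}}(h)
\sum_{i}\SOr_{\gamma_{0}}(f_{i}).
\end{equation}

Assume (1). By \eqref{eq:m1} and Theorem \ref{thm:mom}, the right-hand
side of \eqref{eq:m2} vanishes. Fix $L$ and $h$, and consider the
measure on $[1,+\infty)$ given by
\begin{equation}\label{eq:m3}
\sum_{\omega}\omega(L)a_{\omega}(h)\,
\delta_{\sqrt{\omega(C^{\g})+A}}.
\end{equation}
Its masses are signed sums of traces of the operators $LP_{i}h$ on
eigenspaces of the Casimir, over finitely many compact manifolds. By
elliptic estimates and Weyl's law, it is tempered. By \eqref{eq:m2}, it
vanishes on every $\mu$ as in Subsection \ref{sub:test}. These
functions are dense among the even Schwartz functions, so the measure
\eqref{eq:m3} is zero. Thus, for every $x\in\R$ and every $L$,
\begin{equation}
\sum_{\omega(C^{\g})=x}\omega(L)a_{\omega}(h)=0.
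\end{equation}
This sum is finite, and distinct characters of $Z(\g_{\C})$ are
linearly independent. Hence $a_{\omega}(h)=0$, which is (2).

Assume (2), and take $L=1$. The right-hand side of \eqref{eq:m2} then
vanishes for every $h$. Let $S'$ be the union of $S$ and of the finite
places where the $\bG_{i}$ are not quasi-split. Let
$\gamma_{0}\in\bG_{0}(F)$ be regular, and elliptic at every place in
$S'$. At a finite place, the regular elliptic elements form a nonempty
open set. By weak approximation, these $\gamma_{0}$ are dense in
$G_{0}$.

There is an element $\gamma\in G^{S}$ which corresponds to
$\gamma_{0}$. At the places in $S'\setminus S$, this follows from part
(2) of Theorem \ref{thm:kott}. At the other places the twist is
trivial, and $\gamma_{0}$ is integral at almost all of them. Let $h$ be
the restriction of a Haar measure to a compact open neighborhood of
$\gamma$. Since $\gamma_{0}$ is regular, $\SOr_{\gamma_{0}}(h)>0$. By
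the last assertion of Proposition \ref{prop:stf}, we can shrink this
neighborhood so that no other point of $\bc(F)$ contributes to
\eqref{eq:m2}. It follows that $\sum_{i}\SOr_{\gamma_{0}}(f_{i})=0$.

By Theorem \ref{thm:mom}, the expression \eqref{eq:m1} vanishes. Given
$V$, we can choose $\mu$ such that $\phi(\omega_{V}(C^{\g}))\ne0$. This
gives (1).
\end{proof}

\subsection{The spectrum of an arbitrary bundle}\label{sub:arb}

\begin{corollary}\label{cor:arb}
Let $\bG,\bG'$ be an $S$-family. Assume that at each archimedean place,
$\bG'$ is either quasi-split or the same inner twist as $\bG$. Then for
every $E\in\Rep(K)$, there is $E'\in\Rep(K')\otimes\Q$ such that $E$
and $E'$ have the same traces $\Tr^{\new}_{\omega}[h]$, for every
$\omega$ and $h$.
\end{corollary}

\begin{proof}
We may assume that $E$ is a tensor product over the archimedean places.
Apply Theorem \ref{thm:exist} to the factors at which the two groups
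differ, and then use Theorem \ref{thm:main}.
\end{proof}

\section{Analytic torsion and torsion in cohomology}\label{sec:RS}

In this section we prove Theorem \ref{thm:i2}. The computation on the
compact dual is made in Subsection \ref{sub:dR}, and applied to the
Ray--Singer torsion in Subsection \ref{sub:RS}. Subsections
\ref{sub:coh} and \ref{sub:fin} deal with integral cohomology. Examples
are given in Subsection \ref{sub:ex}.

\subsection{The de Rham complex of the compact dual}\label{sub:dR}

Let $G$ be an inner form of $G_{0}$. Let $T\subset K$ be a maximal
torus, with Lie algebra $\mathfrak t$ and Haar probability measure
$dt$. The centralizer of $\mathfrak t$ in $\g$ is a fundamental Cartan
subalgebra $\h=\mathfrak b\oplus\mathfrak t$, with
$\mathfrak b\subset\p$. Put $\delta=\dim\mathfrak b$, and let $w(G)$ be
the order of the Weyl group of $K$. Note that $\dim X\equiv\delta$ mod
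$2$.

Fundamental Cartan subgroups transfer between inner forms \cite[Section
2]{Sh79}, \cite[Section 10]{Ko86}. Hence the pair $(\h_{\C},T)$ does
not depend on $G$, up to conjugation in $G_{\C}$. In particular,
$\delta$ does not depend on $G$.

Let $W$ be a holomorphic representation of $G_{\C}$, equipped with a
$U$-invariant Hermitian metric. Let $N$ be the degree operator on
$\Lambda^{\cdot}(\p^{*})$. Put
\begin{equation}\label{eq:dRpair}
E=\Lambda^{\cdot}(\p^{*})\otimes W,\qquad
P=(-1)^{N}\binom{N}{\delta}.
\end{equation}
Computations like the following one are familiar from
\cite{MS91,Koe97}. What we need is its dependence on the real form.

\begin{proposition}\label{prop:dR}
For every $V$,
\begin{equation}\label{eq:dR}
w(G)\chi_{E,P}(V)=(-1)^{\delta}\int_{T}\chi_{V}(t)\chi_{W}(t)
\det(1-\Ad(t))\vert_{\g_{\C}/\h_{\C}}\,dt.
\end{equation}
This number is the same for all the inner forms of $G_{0}$.
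\end{proposition}

\begin{proof}
The representation $\p$ of $K$ is self-dual, and $T$ acts trivially on
$\mathfrak b$. So for $t\in T$ and $y\in\C$,
\begin{equation}\label{eq:dR1}
\sum_{j}(-y)^{j}\Tr^{\Lambda^{j}(\p^{*})}[t]
=(1-y)^{\delta}\det(1-y\Ad(t))\vert_{\p/\mathfrak b}.
\end{equation}
Applying $\partial_{y}^{\delta}/\delta!$ at $y=1$, we obtain
\begin{equation}\label{eq:dR2}
\Tr^{E}\bigl[P\rho^{E}(t)\bigr]=(-1)^{\delta}\chi_{W}(t)
\det(1-\Ad(t))\vert_{\p/\mathfrak b}.
\end{equation}
By Weyl's integration formula on the connected group $K$,
\begin{equation}\label{eq:dR3}
\chi_{E,P}(V)=\frac{1}{w(G)}\int_{T}\chi_{V}(t)
\Tr^{E}\bigl[P\rho^{E}(t)\bigr]
\det(1-\Ad(t))\vert_{\kk/\mathfrak t}\,dt.
\end{equation}
Since $\g/\h=\p/\mathfrak b\oplus\kk/\mathfrak t$, equations
\eqref{eq:dR2} and \eqref{eq:dR3} give \eqref{eq:dR}. Its right-hand
side only involves the conjugacy class of $(\h_{\C},T)$.
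\end{proof}

\subsection{The Ray--Singer torsion}\label{sub:RS}

From now on in this section, $\bG,\bG'$ is an $S$-family, and
$J\subset G^{S}$ is small. The representation $W$ defines a flat bundle
$\cW$ on $M_{\sigma}$, with a canonical Hermitian metric. Let
$\square_{\sigma,j}$ be the Hodge Laplacian on
$\Omega^{j}(M_{\sigma},\cW)$, and let $\zeta_{\sigma,j}$ be the zeta
function of its positive eigenvalues. The analytic torsion \cite{RS71}
and its new part are given by
\begin{equation}\label{eq:T}
\log\cT(M_{\sigma},\cW)=\frac12\sum_{j}(-1)^{j}j\,\zeta'_{\sigma,j}(0),
\qquad
\cT^{\new}(\bG,W)=\prod_{\sigma}\cT(M_{\sigma},\cW)^{(-1)^{\dim\sigma}}.
\end{equation}

\begin{theorem}\label{thm:RS}
For every $x\ge0$ and every $J$-biinvariant Hecke operator $h$, the
number
\begin{equation}\label{eq:RS1}
w(G)\sum_{\sigma,j}(-1)^{\dim\sigma+j}\binom{j}{\delta}
\Tr\bigl[h\vert_{\ker(\square_{\sigma,j}-x)}\bigr]
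\end{equation}
is the same for $\bG$ and $\bG'$. If $\delta=1$, then
\begin{equation}\label{eq:RS2}
\cT^{\new}(\bG,W)^{w(G)}=\cT^{\new}(\bG',W)^{w(G')}.
\end{equation}
\end{theorem}

\begin{proof}
By additivity, we may assume that $W$ is irreducible. With $E$ as in
\eqref{eq:dRpair}, we have
$\Omega^{\cdot}(M_{\sigma},\cW)=C^{\infty}(M_{\sigma},\cE)$. By Kuga's
lemma \cite[Chapter II]{BW00}, the Hodge Laplacian is
$C^{\g,X}-\omega_{W}(C^{\g})$. So \eqref{eq:RS1} is the sum of the
numbers $w(G)\Tr^{\new}_{\omega}[Ph]$ over the $\omega$ such that
$\omega(C^{\g})=x+\omega_{W}(C^{\g})$. This condition on $\omega$ is
the same for both groups.

By Proposition \ref{prop:dR}, the pairs $(E,w(G)P)$ and
$(E',-w(G')P')$ satisfy condition (1) of Theorem \ref{thm:main}. The
first statement follows. If $\delta=1$, take for $h$ the Haar
probability measure of $J$, multiply \eqref{eq:RS1} by $x^{-s}$, and
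sum over $x>0$. This gives an identity of zeta functions for
$\mathrm{Re}\,s$ large. We get \eqref{eq:RS2} by continuation to $s=0$.
\end{proof}

For $x=0$, and for any $\delta$, \eqref{eq:RS1} compares the
cohomologies of $\bG$ and $\bG'$ as virtual Hecke modules.

\subsection{Integral cohomology}\label{sub:coh}

Assume that $\delta=1$, so that $\dim X$ and $\dim X'$ are odd. We say
that $W$ is \emph{rational} if it is the complexification of a
$\Q$-representation of $\mathrm{Res}_{F/\Q}\bG$, and also of one of
$\mathrm{Res}_{F/\Q}\bG'$. We say that $W$ is \emph{strongly acyclic}
if none of its irreducible constituents is isomorphic to its twist by
$\theta$. This condition does not depend on the inner form, and it
implies that $H^{\cdot}(M_{\sigma},\cW)=0$ at every level \cite[Chapter
VII]{BW00}.

Both conditions can be met, as in \cite{BV13}. Indeed, $\theta$ is an
outer automorphism, so the highest weights that it fixes lie in a
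proper subspace. Choose a highest weight whose Galois conjugates avoid
this subspace. A suitable multiple of the sum of the corresponding
representations is rational and strongly acyclic. Adding its dual, we
can also make it self-dual.

Let $W$ be rational. On each component $\Gamma\backslash X$ of
$M_{\sigma}$, choose a $\Gamma$-stable lattice in the $\Q$-form of $W$.
This gives a local system $\cL\subset\cW$ of free $\Z$-modules. Let
$\mathrm{Reg}^{j}_{\sigma}$ be the square root of the Gram determinant
of the harmonic representatives of a basis of $H^{j}(M_{\sigma},\cL)$
modulo torsion. It is equal to $1$ if this group is finite.

\begin{theorem}\label{thm:coh}
If $\delta=1$ and $W$ is rational, the number
\begin{equation}\label{eq:coh}
\prod_{\sigma,j}\left(
\frac{|H^{j}(M_{\sigma},\cL)_{\mathrm{tors}}|}
{\mathrm{Reg}^{j}_{\sigma}}\right)^{(-1)^{\dim\sigma+j}w(G)}
\end{equation}
is the same for $\bG$ and $\bG'$. In particular, \eqref{eq:i3} holds in
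the acyclic case.
\end{theorem}

\begin{proof}
Since $G$ is semisimple, the metric induced on $\det\cW$ is flat. The
manifold $M_{\sigma}$ is closed and odd-dimensional. We can then use
the theorem of Cheeger and M\"uller \cite{Ch79,M78}, in the unimodular
form of \cite{M93,BZ92}. As explained in \cite[Section 2]{BV13}, it
gives
\begin{equation}\label{eq:CM}
\cT(M_{\sigma},\cW)=\prod_{j}\left(
\frac{|H^{j}(M_{\sigma},\cL)_{\mathrm{tors}}|}
{\mathrm{Reg}^{j}_{\sigma}}\right)^{(-1)^{j+1}}.
\end{equation}
We conclude by \eqref{eq:RS2}.
\end{proof}

\begin{remark}
The two sides of \eqref{eq:i3} are far from $1$ in general. Let $W$ be
strongly acyclic, and let $J$ shrink so that the injectivity radii tend
to infinity. By \cite{BV13}, $\log\cT(M_{\sigma},\cW)$ is asymptotic to
a nonzero multiple of $\mathrm{Vol}(M_{\sigma})$. The alternating sum
of these volumes does not vanish \cite{Se71}. So the logarithm of
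either side grows in absolute value like the index of $J$.
\end{remark}

\subsection{The action of finite congruence groups}\label{sub:fin}

Let $\widetilde J\subset J$ be a normal open subgroup, and put
$\Phi=J/\widetilde J$. Let $\widetilde M_{\sigma}$ be the manifold
\eqref{eq:M} of level $\widetilde J$. Since $J$ is small,
$\widetilde M_{\sigma}\to M_{\sigma}$ is a principal $\Phi$-bundle. We
still write $\cL$ for the pull-back of $\cL$.

Let $\mathscr G(\Phi)$ be the Grothendieck group of finite
$\Z[\Phi]$-modules. It is the direct sum, over the primes $p$, of the
Grothendieck groups of the mod $p$ representations of $\Phi$. If $W$ is
strongly acyclic, put
\begin{equation}
\mathbf t(\bG)=\sum_{\sigma,j}(-1)^{\dim\sigma+j}
\bigl[H^{j}(\widetilde M_{\sigma},\cL)\bigr]\in\mathscr G(\Phi).
\end{equation}

\begin{theorem}\label{thm:equiv}
If $\delta=1$, and if $W$ is rational, strongly acyclic, and self-dual,
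then
\begin{equation}\label{eq:equiv}
w(G)\,\mathbf t(\bG)=w(G')\,\mathbf t(\bG').
\end{equation}
\end{theorem}

\begin{proof}
Fix a prime $p$. By the theory of Brauer characters, the $p$-component
of an element of $\mathscr G(\Phi)$ is determined by its restrictions
to the cyclic subgroups of order prime to $p$. Replacing $J$ by a
subgroup, we may assume that $\Phi$ is cyclic, of order $n$ prime to
$p$. Put $\mathcal O=\Z[e^{2i\pi/n}]$.

Let $\psi:\Phi\to\mathcal O^{\times}$ be a character. Let $\cL_{\psi}$
be the local system $\cL\otimes\mathcal O$ on $M_{\sigma}$, twisted by
$\psi$. Its cohomology groups are finite $\mathcal O$-modules. Using a
triangulation, and one basis of the lattice for each component of
$M_{\sigma}$, we define its Reidemeister torsion
$\tau_{\sigma,\psi}\in\Q(e^{2i\pi/n})^{\times}$. We normalize it so
that it generates the fractional ideal
\begin{equation}\label{eq:ideal}
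(\tau_{\sigma,\psi})=\prod_{j}
\mathrm{Fitt}\bigl(H^{j}(M_{\sigma},\cL_{\psi})\bigr)^{(-1)^{j+1}}.
\end{equation}
The components of $M_{\sigma}$ have Euler characteristic $0$, so this
ideal does not depend on the choice of the lattices. Put
\begin{equation}
u_{\psi}=\prod_{\sigma}\tau_{\sigma,\psi}^{(-1)^{\dim\sigma}w(G)}
\Big/\prod_{\sigma'}(\tau'_{\sigma',\psi})^{(-1)^{\dim\sigma'}w(G')}.
\end{equation}

The forms with values in $\cL_{\psi}\otimes_{\mathcal O}\C$ make up an
isotypic component of $\Omega^{\cdot}(\widetilde M_{\sigma},\cW)$. This
component is the image of an idempotent Hecke operator $h$ supported on
$J$, which is the same for both groups. Apply \eqref{eq:RS1} at level
$\widetilde J$ to this $h$. We find that \eqref{eq:RS2} still holds
after twisting by $\psi$. By \cite{M93,BZ92}, the twisted analytic
torsion of $M_{\sigma}$ is $|\tau_{\sigma,\psi}|$. Therefore
$u_{\psi}\overline{u_{\psi}}=1$. Complex conjugation exchanges
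$\cL_{\psi}$ and $\cL_{\psi^{-1}}$, and so
\begin{equation}\label{eq:u1}
(u_{\psi})(u_{\psi^{-1}})=\mathcal O.
\end{equation}

Put $m=\dim X$. By Poincar\'e duality and the universal coefficient
theorem, $H^{j}(M_{\sigma},\cL_{\psi})$ and
$H^{m+1-j}(M_{\sigma},(\cL^{*})_{\psi^{-1}})$ have the same Fitting
ideal. The integer $m+1$ is even. Since $W$ is self-dual, so is its
$\Q$-form, and $\cL^{*}$ is another choice of lattices in it. By
\eqref{eq:ideal}, we get
$(\tau_{\sigma,\psi})=(\tau_{\sigma,\psi^{-1}})$. The same is true for
$\bG'$, so that $(u_{\psi})=(u_{\psi^{-1}})$. Together with
\eqref{eq:u1}, this shows that $u_{\psi}$ is a unit.

Let $\mathfrak q$ be a prime of $\mathcal O$ above $p$. Since $p$ does
not divide $n$, it is unramified, and
\begin{equation}
H^{j}(M_{\sigma},\cL_{\psi})_{\mathfrak q}
=\bigl(H^{j}(\widetilde M_{\sigma},\cL)\otimes
\mathcal O_{\mathfrak q}(\psi)\bigr)^{\Phi}.
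\end{equation}
The length of this module is the multiplicity of $\psi^{-1}$ mod
$\mathfrak q$ in the $p$-component of
$[H^{j}(\widetilde M_{\sigma},\cL)]$. As $u_{\psi}$ is a unit,
\eqref{eq:ideal} shows that this character has the same multiplicity on
the two sides of \eqref{eq:equiv}. Every mod $p$ character of $\Phi$ is
obtained in this way, which proves the theorem.
\end{proof}

\subsection{Examples}\label{sub:ex}

Take $F=\Q$ and $S=\{p_{1},p_{2}\}$. Let $D$ be the division algebra of
degree $4$ with invariants $1/4,3/4$ at $p_{1},p_{2}$. Let $D'$ be the
one with invariants $1/4,1/4,1/2$ at $p_{1},p_{2},\infty$. Their groups
of elements of reduced norm $1$ form an $S$-family. Both groups are
anisotropic at $S$, so each gives a single manifold. We have
$G=\mathrm{SL}_{4}(\R)$ and $w(G)=4$, while
$G'=\mathrm{SL}_{2}(\mathbf H)=\mathrm{Spin}(5,1)$ and $w(G')=8$. Thus
$M$ has dimension $9$, and $M'$ is a hyperbolic $5$-manifold. For every
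small level $J$ and every $W$,
\begin{equation}
\cT(M,\cW)=\cT(M',\cW')^{2}.
\end{equation}
If $W$ is rational and strongly acyclic, then
\begin{equation}
\prod_{j=0}^{9}\bigl|H^{j}(M,\cL)\bigr|^{(-1)^{j}}
=\prod_{j=0}^{5}\bigl|H^{j}(M',\cL')\bigr|^{2(-1)^{j}}.
\end{equation}

Next, let $F\ne\Q$ be totally real. Let $\bG$ be a form which is
$\mathrm{Spin}(2a+1,2b+1)$ at one real place, with $a+b\ge1$, and which
is compact at the others. By Remark \ref{rem:forms}, for any $S$ there
is an $S$-family $\bG,\bG'$ in which this factor is replaced by
$\mathrm{Spin}(2a+2b+1,1)$. The two factors contribute $2^{a+b}a!\,b!$
to $w(G)$ and $2^{a+b}(a+b)!$ to $w(G')$. Hence
\begin{equation}
\cT^{\new}(\bG,W)=\cT^{\new}(\bG',W)^{\binom{a+b}{a}}.
\end{equation}
If $W$ is rational and strongly acyclic, the alternating product of the
orders of the cohomology groups for $\bG$ is therefore a
$\binom{a+b}{a}$-th power in $\Q$.

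Lastly, let $F$ have exactly one complex place. Let $\bG,\bG'$ be an
$S$-family defined by quaternion division algebras, the first split at
$r$ real places and the second at none. Then $X=H^{3}\times(H^{2})^{r}$
and $X'=H^{3}$, and we find that
$\cT^{\new}(\bG,W)=\cT^{\new}(\bG',W)^{2^{r}}$. The case $r=0$ is the
simply connected version of the compact case in \cite{CV19}.

\section{Holomorphic torsion and the Hodge cocharacter}\label{sec:hol}

This last section is devoted to Theorem \ref{thm:i3}. In Subsection
\ref{sub:herm}, we parametrize the Hermitian forms and their
holomorphic bundles. The theorem is proved in Subsection \ref{sub:lin}.
In Subsection \ref{sub:unit}, we make it explicit for unitary groups,
and we compare it with known identities.

\subsection{Hermitian real forms}\label{sub:herm}

Fix a compact form $U\subset G_{\C}$ and a maximal torus $T\subset U$.
Let $R$ be the root system, and let $R_{+}$ be a positive system, with
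half sum $\rho^{\g}$. Let $\Xi$ be the set of the $\xi\in i\mathfrak t$
such that $\langle\alpha,\xi\rangle\in\{-1,0,1\}$ for every
$\alpha\in R$.

If $\xi\in\Xi$, the eigenspaces of $\mathrm{ad}(\xi)$ give a splitting
$\g_{\C}=\p^{-}\oplus\kk_{\C}\oplus\p^{+}$. Let $G_{\xi}$ be the real
form with compact form $U$ and Cartan involution $\Ad(e^{i\pi\xi})$. It
is an inner form of $U$, and its maximal compact subgroup $K_{\xi}$ is
the centralizer of $\xi$ in $U$. We give $X_{\xi}=G_{\xi}/K_{\xi}$ the
complex structure whose holomorphic tangent space is $\p^{+}$. Put
\begin{equation}
d=\dim\p^{+},\qquad
\rho_{\xi}=\frac12\sum_{\langle\alpha,\xi\rangle=1}\alpha,\qquad
l(\xi)=\bigl|\{\alpha\in R_{+}:\langle\alpha,\xi\rangle=-1\}\bigr|.
\end{equation}
We order the roots of $K_{\xi}$ by means of $R_{+}$, and we denote the
half sum of the positive ones by $\rho^{\kk}$.

Fix a weight $\lambda$ of $T$ which is regular and dominant for
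$R_{+}$. Since $\rho^{\kk}+\rho_{\xi}$ is the half sum of a positive
system in $R$, it is a weight of $T$. Also $\rho_{\xi}$ is orthogonal
to the roots of $K_{\xi}$. So there is an irreducible representation
$E_{\xi}$ of $K_{\xi}$ with highest weight
$\lambda-\rho^{\kk}-\rho_{\xi}$. It defines a Hermitian holomorphic
vector bundle $\cE_{\xi}$ on $X_{\xi}$.

The Dolbeault complex of $\cE_{\xi}$ is associated with
$\Lambda^{\cdot}((\p^{-})^{*})\otimes E_{\xi}$, and
$(\p^{-})^{*}\simeq\p^{+}$. Put
\begin{equation}\label{eq:holpair}
E=\Lambda^{\cdot}(\p^{+})\otimes E_{\xi},\qquad
P=(-1)^{N}\Bigl(N-\frac d2\Bigr).
\end{equation}
As a $\kk$-module, $E$ is the tensor product of the spinors of $\p$ and
of the module with highest weight $\lambda-\rho^{\kk}$. By
Parthasarathy's formula \cite{P72}, \cite[Subsection 10.1]{BS22}, the
Kodaira Laplacian $\square$ is given by
\begin{equation}\label{eq:parth}
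2\square=C^{\g,X}-B^{*}(\rho^{\g},\rho^{\g})+B^{*}(\lambda,\lambda),
\end{equation}
where $B^{*}$ is the form dual to $B$. The constant in \eqref{eq:parth}
does not depend on $\xi$.

\subsection{Linearity in the cocharacter}\label{sub:lin}

Put $\Delta=\prod_{\alpha\in R_{+}}(e^{\alpha/2}-e^{-\alpha/2})$. For
$\alpha\in R_{+}$, the function $\overline\Delta\coth(\alpha/2)$ is a
trigonometric polynomial on $T$. The spectrum of the Dolbeault complex
of the compact dual was computed by K\"ohler \cite{Koe95}. We need the
following form of that computation.

\begin{proposition}\label{prop:hol}
For the pair \eqref{eq:holpair}, and for every $V$,
\begin{equation}\label{eq:hol}
(-1)^{l(\xi)}\chi_{E,P}(V)=\frac12\sum_{\alpha\in R_{+}}
\langle\alpha,\xi\rangle\int_{T}\chi_{V}\,e^{\lambda}\,
\overline\Delta\coth(\alpha/2)\,dt.
\end{equation}
The right-hand side is the restriction to $\Xi$ of a linear form on
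$i\mathfrak t$.
\end{proposition}

\begin{proof}
Let $\Delta_{\kk}$ be the Weyl denominator of $K_{\xi}$, and let
$\mathscr W$ be its Weyl group. By Weyl's character formula, the
character of $E_{\xi}$ is
\begin{equation}\label{eq:h1}
e^{-\rho_{\xi}}\Delta_{\kk}^{-1}
\sum_{w\in\mathscr W}\epsilon_{w}e^{w\lambda}.
\end{equation}
Among the roots such that $\langle\alpha,\xi\rangle=1$, exactly
$l(\xi)$ are negative. Hence
\begin{equation}\label{eq:h2}
\prod_{\langle\alpha,\xi\rangle=1}(1-e^{\alpha})
=(-1)^{l(\xi)}e^{\rho_{\xi}}\,\overline\Delta/\overline{\Delta}_{\kk}.
\end{equation}
Differentiate $y^{-d/2}\prod_{\langle\alpha,\xi\rangle=1}
(1-ye^{\alpha})$ at $y=1$. We find that the character of
$\Lambda^{\cdot}(\p^{+})$, weighted by $(-1)^{N}(N-d/2)$, is the
product of \eqref{eq:h2} and of
\begin{equation}\label{eq:h3}
\frac12\sum_{\langle\alpha,\xi\rangle=1}\coth(\alpha/2)
=\frac12\sum_{\alpha\in R_{+}}\langle\alpha,\xi\rangle\coth(\alpha/2).
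\end{equation}
The equality in \eqref{eq:h3} holds because $\coth$ is odd. By
\eqref{eq:h1}--\eqref{eq:h3},
\begin{equation}\label{eq:h4}
|\Delta_{\kk}|^{2}\,\Tr^{E}\bigl[P\rho^{E}\bigr]
=\frac{(-1)^{l(\xi)}}{2}\,\overline\Delta
\sum_{w\in\mathscr W}\epsilon_{w}e^{w\lambda}
\sum_{\alpha\in R_{+}}\langle\alpha,\xi\rangle\coth(\alpha/2).
\end{equation}
We insert \eqref{eq:h4} in Weyl's integration formula, as in
\eqref{eq:dR3}. The functions $\chi_{V}$ and \eqref{eq:h3} are
$\mathscr W$-invariant, and $\overline\Delta$ is antiinvariant. So the
$|\mathscr W|$ terms have the same integral, and we obtain
\eqref{eq:hol}.
\end{proof}

Let $\bG_{i}$ be an $S$-family, and let $J\subset G^{S}$ be small.
Assume that $G_{i}$ is conjugate in $G_{\C}$ to $G_{\xi_{i}}$, with
$\xi_{i}\in\Xi$, and identify these two groups. The manifolds
$M_{i,\sigma}$ are then compact K\"ahler manifolds. We define
$\cT^{\new}_{\hol}(\bG_{i},\xi_{i},\lambda)$ as in \eqref{eq:T}, using
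the Kodaira Laplacians on the $(0,j)$-forms with values in
$\cE_{\xi_{i}}$ \cite{RS73}.

\begin{theorem}\label{thm:hol}
If $c_{i}\in\R$ and $\sum_{i}c_{i}\xi_{i}=0$, then
\begin{equation}\label{eq:holth}
\sum_{i}c_{i}(-1)^{l(\xi_{i})}
\log\cT^{\new}_{\hol}(\bG_{i},\xi_{i},\lambda)=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $(E_{i},P_{i})$ be the pair \eqref{eq:holpair} attached to
$\xi_{i}$. By Proposition \ref{prop:hol}, the pairs
$(E_{i},c_{i}(-1)^{l(\xi_{i})}P_{i})$ satisfy condition (1) of Theorem
\ref{thm:main}. By condition (2) and by \eqref{eq:parth}, for every
$x>0$,
\begin{equation}\label{eq:h5}
\sum_{i}c_{i}(-1)^{l(\xi_{i})}\sum_{\sigma,j}(-1)^{\dim\sigma+j}
\Bigl(j-\frac{d_{i}}{2}\Bigr)\dim\ker(\square_{i,\sigma,j}-x)=0.
\end{equation}
On an eigenspace with $x>0$, the Dolbeault complex is exact. So the
terms $d_{i}/2$ in \eqref{eq:h5} contribute nothing. Multiply
\eqref{eq:h5} by $x^{-s}$, sum over $x$, and differentiate the
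continuation at $s=0$. This gives \eqref{eq:holth}.
\end{proof}

\subsection{Unitary groups}\label{sub:unit}

Let $F\ne\Q$ be totally real. Let $\bG,\bG'$ be an $S$-family whose
members are $\mathrm{SU}(r,n-r)$ and $\mathrm{SU}(1,n-1)$ at one real
place, and compact at the others. Use the standard positive roots
$e_{i}-e_{j}$, $i<j$, of the noncompact factor. Let $\xi_{i}$ be the
traceless part of the $i$-th diagonal matrix unit. Then
$l(\xi_{i})=i-1$.

If $I\subset\{1,\dots,n\}$ has $r$ elements, then
$\xi_{I}=\sum_{i\in I}\xi_{i}$ lies in $\Xi$, and defines
$\mathrm{SU}(r,n-r)$. Theorem \ref{thm:hol} gives
\begin{equation}
(-1)^{l(\xi_{I})}\log\cT^{\new}_{\hol}(\bG,\xi_{I},\lambda)
=\sum_{i\in I}(-1)^{i-1}\log\cT^{\new}_{\hol}(\bG',\xi_{i},\lambda).
\end{equation}
Thus the $\binom nr$ torsions in complex dimension $r(n-r)$ are
determined by $n$ torsions in complex dimension $n-1$.

More generally, $\xi$ is the sum of its components at the real places.
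So for any group and any $F\neq\Q$, the signed logarithm in
\eqref{eq:holth} is a sum over the noncompact places. Each term comes
from an inner form which is noncompact at that place only. For two
places and forms of $\mathrm{SL}_{2}$, this is a relation of the kind
obtained in \cite{FS18}.

Two special cases provide a check on the signs. The relation
$\xi+(-\xi)=0$ gives back the behavior of holomorphic torsion under
Serre duality. For $\lambda=\rho^{\g}$, the bundle $\cE_{\xi_{i}}$ is
the bundle $\Omega^{i-1}$ of holomorphic forms on the ball. The
relation $\sum_{i}\xi_{i}=0$ then says that the alternating sum of the
logarithms of the torsions of the $\Omega^{i-1}$ vanishes, as it does
on every compact K\"ahler manifold \cite{RS73}.

\end{document}
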